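\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\bfPi}{\mathbf{\Pi}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\QSym}{\mathsf{QSym}}
\newcommand{\zetaq}{\zeta_{\QSym}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\st}{\operatorname{fl}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\pre}{\mathbin{/\!\!/}}
\newcommand{\suf}{\mathbin{\backslash\!\!\backslash}}

\begin{document}
\title{NilCoxeter algebras and Marberg's bialgebra of permutations}
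\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Marberg defined a graded bialgebra $\mathbf{\Pi}$ spanned by the permutations of all sizes,
found a recursive formula for its product, and obtained the Stanley symmetric functions as the
images of its basis under a canonical morphism. We give a short proof of these results.
The product of $\mathbf{\Pi}$ is dual to a morphism of nilCoxeter algebras, which can be
evaluated on a permutation using any one of its reduced words. The product formula then follows
from two elementary factorizations. No wiring diagrams, auxiliary bialgebras of words, or
universal properties are needed.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Let $S_n$ be the group of permutations $\pi=\pi_1\pi_2\cdots\pi_n$ of $\{1,2,\dots,n\}$, and let
$s_i$ be the transposition of $i$ and $i+1$. Write $\cR(\pi)$ for the set of \emph{reduced words}
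of $\pi$, meaning the shortest words $c_1c_2\cdots c_l$ with $\pi=s_{c_1}s_{c_2}\cdots s_{c_l}$.
Their length is $\ell(\pi)$ and their number is $r(\pi)$. If $w$ is a word with distinct letters,
then $\st(w)$ is the permutation whose letters are in the same relative order.

For $1\le p\le n$ define $\cB(p,n)\subset S_n$ by setting $\cB(1,n)=\cB(n,n)=\{n\cdots21\}$ and,
when $1<p<n$,
\[
\begin{aligned}
\cB(p,n)={}&\{\pi : \pi_1=p,\ \st(\pi_2\cdots\pi_n)\in\cB(p-1,n-1)\}\\
&\sqcup\{\pi : \pi_n=p,\ \st(\pi_1\cdots\pi_{n-1})\in\cB(p,n-1)\}.
\end{aligned}
\]
For instance, $\cB(2,4)=\{2431,3412,4132\}$, and these permutations have $3+2+3=8$ reduced words
in total. Marberg \cite[Proposition 1.3]{M1} showed that in general
\[
\sum_{\pi\in\cB(p,n)}r(\pi)=\binom{P+Q}{P}\, r(p\cdots21)\, r(q\cdots21),
\]
where $q=n+1-p$, $P=\binom p2$, and $Q=\binom q2$. This identity is a consequence of parts (a)
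and (c) of his main theorem:

\begin{theorem}[{\cite[Theorem 1.4]{M1}}]\label{main-thm}
Over any field $\kk$, the vector space $\bfPi$ with basis
$\{[\pi]:\pi\in S_1\sqcup S_2\sqcup\cdots\}$ has a graded bialgebra structure such that:
\begin{enumerate}
\item[(a)] If $n=p+q-1$ then $[p\cdots21]\,[q\cdots21]=\sum_{\pi\in\cB(p,n)}[\pi]$.
\item[(b)] If $\pi\in S_n$ then $\Delta([\pi])$ is the sum of $[\pi']\otimes[\pi'']$ over all
$\pi',\pi''\in S_n$ with $\pi=\pi'\pi''$ and $\ell(\pi)=\ell(\pi')+\ell(\pi'')$.
\item[(c)] In characteristic zero, $[\pi]\mapsto r(\pi)/\ell(\pi)!$ defines an algebra morphism
$\bfPi\to\kk$.
\end{enumerate}
\end{theorem}

Part (a) is one case of a formula for an arbitrary product $[u][v]$ \cite[Theorem 4.6]{M1}, stated
below as Theorem~\ref{product-thm}. A companion result connects $\bfPi$ to the \emph{Stanley
symmetric functions} \cite{Stan}
\begin{equation}\label{stan-eq}
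F_\pi=\sum_{c\in\cR(\pi)}\
\sum_{\substack{i_1\le i_2\le\dots\le i_{\ell(\pi)}\\ i_k<i_{k+1}\text{ if }c_k<c_{k+1}}}
x_{i_1}x_{i_2}\cdots x_{i_{\ell(\pi)}}.
\end{equation}
Let $\QSym$ be the bialgebra of quasi-symmetric functions over $\kk$, and let $\zetaq$ be
evaluation at $(x_1,x_2,x_3,\dots)=(1,0,0,\dots)$. Let $\zeta_>:\bfPi\to\kk$ be the linear map
sending $[\pi]$ to $1$ if $\pi_i\ge i-1$ for all $i$, and to $0$ otherwise.

\begin{theorem}[{\cite[Theorem 1.5]{M1}}]\label{qsym-thm}
Exactly one graded bialgebra morphism $\Psi:\bfPi\to\QSym$ has $\zetaq\circ\Psi=\zeta_>$, and it is
given by $\Psi([\pi])=F_\pi$.
\end{theorem}

The purpose of this paper is to prove Theorems~\ref{main-thm} and \ref{qsym-thm}, together with the
general product formula, by a simpler route. In \cite{M1}, the space $\bfPi$ is found inside a
bialgebra of words, which is built from the convolution algebra of the shuffle Hopf algebra. The
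product formula is the hardest step. One inclusion is proved by following wires through the diagram
of an arbitrary shuffle of two reduced words, and the other by constructing suitable shuffles
explicitly. The morphism $\Psi$ comes from the universal property of $\QSym$ due to Aguiar,
Bergeron, and Sottile \cite{ABS}. The sequel \cite{M2} places the existence of $\bfPi$ and $\Psi$
in a general theory of relations on words. We know of no other proof of the product formula.

Our approach is to fix $\pi$ and ask in which product it occurs. The answer is the value at $\pi$
of an algebra morphism $\delta_{p,q}$ between nilCoxeter algebras, so we are free to factor $\pi$
however we like. If the letter $p$ is the middle of a $321$-pattern in $\pi$, then one
factorization shows that this value is zero. If it is not, then we can factor off the part of
$\pi$ on one side of $p$. These two observations give the recursion, with both inclusions at once.
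The bialgebra axioms and the morphisms to $\kk$ and $\QSym$ also come directly from
$\delta_{p,q}$.

Several ingredients are borrowed. The use of the nilCoxeter algebra to study reduced words, and the
generating function in Section~\ref{stan-sect}, are due to Fomin and Stanley \cite{FS}; see also
\cite{Lam}. The map $\delta_{p,q}$ is a variant of the classical coproduct dual to the shuffle
product \cite[Chapter 1]{Reut}, and resembles the parabolic projections of Hecke monoids
(see \cite{BGL}). Lemma~\ref{zero-lem} is a local form of the relationship between $321$-patterns
and braid moves found by Billey, Jockusch, and Stanley \cite[Theorem 2.1]{BJS} and developed by
Tenner \cite[\S\S3--4]{Tenner}. The uniqueness argument for $\Psi$ is that of \cite{ABS}.

Section~\ref{prelim-sect} recalls the standard facts that we use. We prove Theorem~\ref{main-thm}
and the product formula in Section~\ref{perm-sect}, and Theorem~\ref{qsym-thm} in
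Section~\ref{stan-sect}. Nothing from \cite{M1,M2} is assumed.

\section{Preliminaries}\label{prelim-sect}

All algebras and tensor products are over a fixed field $\kk$. We write $w\uparrow m$ for the
result of adding $m$ to every letter of a word $w$. Recall that $\ell(\pi)$ is the number of
inversions of $\pi$.

The \emph{nilCoxeter algebra} $\cN_n$ has generators $t_1,\dots,t_{n-1}$ of degree one and relations
\[
t_i^2=0,\qquad t_it_j=t_jt_i\ \text{ if }|i-j|>1,\qquad t_it_{i+1}t_i=t_{i+1}t_it_{i+1}.
\]
In particular $\cN_1=\kk$. For a word $c=c_1\cdots c_l$, put $t(c)=t_{c_1}\cdots t_{c_l}$.

The word property \cite[Theorem 3.3.1]{BB} says that the last two kinds of relations connect any
two reduced words of a permutation, and turn any non-reduced word into one with two equal adjacent
letters. Hence $t(c)=0$ when $c$ is not reduced, and $\cN_n$ has a basis $\{T_\pi:\pi\in S_n\}$,
where $T_\pi=t(c)$ for any $c\in\cR(\pi)$. These elements multiply by the rule
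\begin{equation}\label{mult-eq}
T_{\pi'}T_{\pi''}=
\begin{cases}
T_{\pi'\pi''}&\text{if }\ell(\pi'\pi'')=\ell(\pi')+\ell(\pi''),\\
0&\text{otherwise.}
\end{cases}
\end{equation}
As $s_i\pi$ is formed from $\pi$ by exchanging the letters $i$ and $i+1$, a special case is
\begin{equation}\label{descent-eq}
T_\pi=t_i\,T_{s_i\pi}\qquad\text{if $i+1$ is to the left of $i$ in $\pi$.}
\end{equation}

\section{The bialgebra of permutations}\label{perm-sect}

From now on, $p$ and $q$ are positive integers and $n=p+q-1$.

\subsection{Construction}

\begin{lemma}\label{delta-lem}
There is a graded algebra morphism $\delta_{p,q}:\cN_n\to\cN_p\otimes\cN_q$ with
\[
\delta_{p,q}(t_i)=
\begin{cases}
t_i\otimes1&\text{if }i<p,\\
1\otimes t_{i-p+1}&\text{if }i\ge p.
\end{cases}
\]
If $1<p<n$ then $\delta_{p,q}(t_pt_{p-1}t_p)=0$.
\end{lemma}

\begin{proof}
All defining relations are visibly preserved except $t_{p-1}t_pt_{p-1}=t_pt_{p-1}t_p$, whose two
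sides map to $t_{p-1}^2\otimes t_1=0$ and $t_{p-1}\otimes t_1^2=0$.
\end{proof}

Explicitly, suppose the letters less than $p$ in a word $c$ form the subword $c'$, and the remaining
letters form the subword $c''\uparrow(p-1)$. Then
\begin{equation}\label{split-eq}
\delta_{p,q}(t(c))=t(c')\otimes t(c'').
\end{equation}
Thus $\delta_{p,q}(T_\pi)$ is always either zero or a single basis element $T_u\otimes T_v$. For
$u\in S_p$ and $v\in S_q$, let
\[
\cP(u,v)=\{\pi\in S_n:\delta_{p,q}(T_\pi)=T_u\otimes T_v\}.
\]

Define $\bfPi=\bigoplus_{m\ge1}\cN_m^*$, and let $\{[\pi]\}$ be the basis dual to $\{T_\pi\}$, with
$[\pi]$ in degree $\ell(\pi)$. For $f\in\cN_p^*$ and $g\in\cN_q^*$, define $fg\in\cN_n^*$,
$\Delta(f)\in\cN_p^*\otimes\cN_p^*$, and $\epsilon(f)\in\kk$ by
\[
fg=(f\otimes g)\circ\delta_{p,q},\qquad \Delta(f)(X\otimes Y)=f(XY),\qquad \epsilon(f)=f(1).
\]
In terms of the basis, the product is
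\begin{equation}\label{prod-eq}
[u][v]=\sum_{\pi\in\cP(u,v)}[\pi].
\end{equation}

\begin{theorem}\label{bialg-thm}
These operations make $\bfPi$ a graded bialgebra satisfying parts (b) and (c) of
Theorem~\ref{main-thm}.
\end{theorem}

\begin{proof}
Each $\cN_m^*$ is the dual of a finite-dimensional graded algebra, so $\bfPi$ is a graded
coalgebra. The product is associative because the algebra morphisms
$(\delta_{p,q}\otimes\id)\circ\delta_{p+q-1,m}$ and $(\id\otimes\delta_{q,m})\circ\delta_{p,q+m-1}$
agree on generators. Since $\delta_{1,m}$ and $\delta_{m,1}$ are identity maps, the element
$[1]\in\cN_1^*$ is a unit, and it has $\Delta([1])=[1]\otimes[1]$ and $\epsilon([1])=1$. The product
is a morphism of graded coalgebras, being dual to morphisms of graded algebras. Hence $\bfPi$ is a
graded bialgebra.

Part (b) is the dual of \eqref{mult-eq}. The map in part (c) evaluates $f\in\cN_m^*$ at
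\[
E_m=\exp(t_1+\dots+t_{m-1})=\sum_{\pi\in S_m}\frac{r(\pi)}{\ell(\pi)!}\,T_\pi.
\]
It is an algebra morphism because $E_1=1$ and $\delta_{p,q}(E_n)=E_p\otimes E_q$, the latter being
an instance of $\exp(X\otimes1+1\otimes Y)=\exp(X)\otimes\exp(Y)$.
\end{proof}

\begin{remark}
This is the same bialgebra as in \cite[Theorem 4.1]{M1}. To see this, identify $f\in\cN_m^*$ with
the sum $\sum_c f(t(c))\,c$ over words $c$ in the alphabet $\{1,\dots,m-1\}$. Then $[\pi]$ is the sum
of the reduced words of $\pi$ and $\Delta$ is deconcatenation. By \eqref{split-eq}, the product
$[u][v]$ is the sum of all shuffles of $c'$ and $c''\uparrow(p-1)$ for $c'\in\cR(u)$ and
$c''\in\cR(v)$. These are the definitions used in \cite{M1}.
\end{remark}

\subsection{The product formula}

Let $a$ be a word consisting of $j$ distinct letters from $\{1,\dots,m\}$, and let
$\sigma\in S_{m-j}$. Write $a\pre\sigma$ for the element of $S_m$ that begins with $a$ and whose
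other letters are in the same relative order as $\sigma$. Define $\sigma\suf a$ likewise, with $a$
at the end. For example, $23\pre312=23514$ and $231\suf34=25134$.

\begin{definition}[{\cite[Definition 4.4]{M1}}]\label{S-def}
Given $u\in S_p$ and $v\in S_q$, put $w=v\uparrow(p-1)$, and let $j$ and $k$ satisfy
$u_j=w_{k+1}=p$. The set $\cS(u,v)\subset S_n$ is determined by the following recursion on $p+q$.
\begin{enumerate}
\item[(a)] When $u_p=p$, its only element is $u_1\cdots u_{p-1}w_1\cdots w_q$.
\item[(b)] When $v_1=1$, its only element is $u_1\cdots u_pw_2\cdots w_q$.
\item[(c)] In all other cases, with $\tilde u=\st(u_{j+1}\cdots u_p)$ and
$\tilde v=\st(v_1\cdots v_k)$, it is
\[
\{u_1\cdots u_j\pre\sigma:\sigma\in\cS(\tilde u,v)\}\ \sqcup\
\{\sigma\suf w_{k+1}\cdots w_q:\sigma\in\cS(u,\tilde v)\}.
\]
\end{enumerate}
\end{definition}

The union is disjoint since the letter $p$ has position $j<p$ in the first set and $p+k>p$ in the
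second. If $u=p\cdots21$ and $v=q\cdots21$, then $j=1$ and $k=q-1$, and the recursion becomes the
definition of $\cB(p,n)$. So the next result completes the proof of Theorem~\ref{main-thm}.

\begin{theorem}[{\cite[Theorem 4.6]{M1}}]\label{product-thm}
For all $u\in S_p$ and $v\in S_q$, one has $[u][v]=\sum_{\pi\in\cS(u,v)}[\pi]$.
\end{theorem}

We deduce this from two lemmas, each proved by extracting a left factor from $T_\pi$.

\begin{lemma}\label{zero-lem}
If the letter $p$ in $\pi\in S_n$ has a larger letter somewhere to its left and a smaller letter
somewhere to its right, then $\delta_{p,q}(T_\pi)=0$.
\end{lemma}

\begin{proof}
Suppose $i+1$ is to the left of $i$ for some $i\notin\{p-1,p\}$. Then $T_\pi=t_iT_{s_i\pi}$ and
$s_i\pi$ still satisfies the hypothesis, so we are done by induction on length. Otherwise the
letters $1,\dots,p-1$ appear in increasing order, as do $p+1,\dots,n$. The hypothesis then forces
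$p+1,\,p,\,p-1$ to appear in this order. Three applications of \eqref{descent-eq} show that
$t_pt_{p-1}t_p$ is a left factor of $T_\pi$, and $\delta_{p,q}$ kills this factor.
\end{proof}

\begin{lemma}\label{peel-lem}
Let $u\in S_p$, $v\in S_q$, and $\sigma\in S_{n-j}$, and let $a$ be a word of $j$ distinct letters.
\begin{enumerate}
\item[(a)] Suppose $j<p$ and the letters of $a$ lie in $\{1,\dots,p\}$. Then
$a\pre\sigma\in\cP(u,v)$ if and only if $u=a\pre x$ for some $x\in S_{p-j}$ with
$\sigma\in\cP(x,v)$.
\item[(b)] Suppose $j<q$ and the letters of $a$ lie in $\{1,\dots,q\}$. Then
$\sigma\suf(a\uparrow(p-1))\in\cP(u,v)$ if and only if $v=y\suf a$ for some $y\in S_{q-j}$ with
$\sigma\in\cP(u,y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), let $z\in S_p$ consist of $a$ followed by the unused letters in increasing order. For
$m\ge p$, regard $z$ as an element of $S_m$ fixing $p+1,\dots,m$, and let $\sh:\cN_{m-j}\to\cN_m$ be
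the algebra morphism with $t_i\mapsto t_{i+j}$. If $x\in S_{m-j}$ then $a\pre x$ is formed from $z$
by permuting its last $m-j$ letters according to $x$. These letters are increasing, so this adds
exactly $\ell(x)$ inversions, and
\[
T_{a\pre x}=T_z\cdot\sh(T_x).
\]
We have $\delta_{p,q}(T_z)=T_z\otimes1$, and comparing values on generators gives
$\delta_{p,q}\circ\sh=(\sh\otimes\id)\circ\delta_{p-j,q}$. Therefore
\[
\delta_{p,q}(T_{a\pre\sigma})=(T_z\otimes1)\cdot(\sh\otimes\id)\bigl(\delta_{p-j,q}(T_\sigma)\bigr).
\]
The right side is zero if $\delta_{p-j,q}(T_\sigma)=0$, and is $T_{a\pre x}\otimes T_y$ if
$\delta_{p-j,q}(T_\sigma)=T_x\otimes T_y$. This proves (a).

Part (b) is the mirror image of (a). To be precise, define $\pi^*$ for $\pi\in S_m$ by
$\pi^*_i=m+1-\pi_{m+1-i}$. This automorphism sends $s_i$ to $s_{m-i}$, so \eqref{split-eq} shows
that $\pi\in\cP(u,v)$ if and only if $\pi^*\in\cP(v^*,u^*)$. Now apply (a) to $\cP(v^*,u^*)$.
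\end{proof}

\begin{proof}[Proof of Theorem~\ref{product-thm}]
By \eqref{prod-eq}, it is enough to show that the sets $\cP(u,v)$ obey the recursion in
Definition~\ref{S-def}, whose notation we keep.

Suppose $u_p=p$. If $\pi\in\cP(u,v)$ and $c\in\cR(\pi)$, then $c'\in\cR(u)$ and $c''\in\cR(v)$ in
\eqref{split-eq}. In particular $c$ omits the letter $p-1$, so its letters less than $p$ commute
with all of its other letters, and $\pi=u_1\cdots u_{p-1}w_1\cdots w_q$. Conversely, this
permutation has length $\ell(u)+\ell(v)$, so it has a reduced word $c'(c''\uparrow(p-1))$ with
$c'\in\cR(u)$ and $c''\in\cR(v)$, and it lies in $\cP(u,v)$. The case $v_1=1$ is symmetric.

Now suppose $u_p\ne p$ and $v_1\ne1$. By Lemma~\ref{peel-lem}, the two sets in
Definition~\ref{S-def}(c), with $\cP$ in place of $\cS$, consist of the elements of $\cP(u,v)$ that
begin with $u_1\cdots u_j$ and of those that end with $w_{k+1}\cdots w_q$. We must show that every
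$\pi\in\cP(u,v)$ is of one of these kinds.

Let $\pi_i=p$. By Lemma~\ref{zero-lem}, either all letters to the left of $p$ are smaller than $p$,
or all letters to its right are larger. By symmetry we may assume the former, so that $i\le p$. If
$i=p$ then Lemma~\ref{peel-lem}(a) shows that $u$ begins with $\pi_1\cdots\pi_{p-1}$, which
contradicts $u_p\ne p$. Thus $i<p$, and the same lemma shows that $u$ begins with
$\pi_1\cdots\pi_i$. Since $\pi_i=p=u_j$, this word is $u_1\cdots u_j$.
\end{proof}

\begin{example}
The lemmas also find the product that contains a given permutation. Take $p=q=4$ and $\pi=4157236$.
Removing prefixes and suffixes as in the proof gives
\[
4157236=4\pre146235,\qquad 146235=1342\suf35,\qquad 1342=13\pre21.
\]
Starting from $21\in\cP(1,21)$, we get $1342\in\cP(132,21)$, then $146235\in\cP(132,4213)$, and
finally $\pi\in\cP(4132,4213)$.
\end{example}

\section{Stanley symmetric functions}\label{stan-sect}

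The algebra $\QSym\subset\kk[[x_1,x_2,\dots]]$ has a basis of power series
$M_\alpha=\sum_{i_1<\dots<i_l}x_{i_1}^{\alpha_1}\cdots x_{i_l}^{\alpha_l}$, indexed by the finite
sequences $\alpha=(\alpha_1,\dots,\alpha_l)$ of positive integers. Its counit takes the constant
term, and $\Delta(M_\alpha)$ is the sum of $M_\beta\otimes M_\gamma$ over all ways of writing
$\alpha$ as a concatenation $\beta\gamma$. Following \cite{FS}, let
\[
A_m(x)=(1+xt_{m-1})\cdots(1+xt_2)(1+xt_1)=\sum_{d\ge0}h_dx^d\in\cN_m[x],
\]
and put $h_\alpha=h_{\alpha_1}\cdots h_{\alpha_l}$. The variables commute with $\cN_m$, and linear
maps act on power series coefficientwise. It is immediate from the definition of $\delta_{p,q}$ that
\begin{equation}\label{A-eq}
\delta_{p,q}(A_n(x))=A_p(x)\otimes A_q(x).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{qsym-thm}]
For $f\in\cN_m^*$, define
\[
\Psi(f)=f\bigl(A_m(x_1)A_m(x_2)\cdots\bigr)=\sum_\alpha f(h_\alpha)M_\alpha.
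\]
Since $h_d$ has degree $d$, this is a graded linear map $\bfPi\to\QSym$. Expanding the product and
comparing with \eqref{stan-eq} gives $\Psi([\pi])=F_\pi$. The map $\Psi$ is an algebra morphism by
\eqref{A-eq} and the identity $A_1(x)=1$. It is a coalgebra morphism since $\Psi(f)$ has constant
term $f(1)$ and
\[
\Delta(\Psi(f))=\sum_{\beta,\gamma}f(h_\beta h_\gamma)\,M_\beta\otimes M_\gamma
=(\Psi\otimes\Psi)(\Delta(f)).
\]

Next, $\zetaq(\Psi(f))=f(A_m(1))$, and $A_m(1)$ is the sum of $T_\pi$ over the $2^{m-1}$ distinct
permutations $\pi=s_{c_1}\cdots s_{c_l}$ with $c_1>\dots>c_l$. Each of these has $\pi_i\ge i-1$ for
all $i$, because a number lowered by one factor is fixed by the factors applied after it. Exactly
$2^{m-1}$ elements of $S_m$ satisfy these inequalities, as there are two choices for each of
$\pi_m,\pi_{m-1},\dots,\pi_2$ in turn. Hence $\zetaq\circ\Psi=\zeta_>$.

For uniqueness, let $\zeta_d$ be the map that agrees with $\zetaq$ in degree $d$ and vanishes in
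other degrees. If $\alpha$ has $l\ge1$ parts, then the coefficient of $M_\alpha$ in $G\in\QSym$ is
$(\zeta_{\alpha_1}\otimes\dots\otimes\zeta_{\alpha_l})(\Delta^{(l-1)}(G))$, where $\Delta^{(l-1)}$
is the iterated coproduct. A graded coalgebra morphism $\Phi:\bfPi\to\QSym$ commutes with
$\Delta^{(l-1)}$ and preserves the counit, so it is determined by the maps $\zeta_d\circ\Phi$. These
are the homogeneous components of $\zetaq\circ\Phi$.
\end{proof}

Together, Theorems~\ref{qsym-thm} and \ref{product-thm} recover Marberg's product rule for Stanley
symmetric functions:

\begin{corollary}[See \cite{M1}]
For all $u\in S_p$ and $v\in S_q$, one has $F_uF_v=\sum_{\pi\in\cS(u,v)}F_\pi$.
\end{corollary}

\begin{thebibliography}{99}

\bibitem{ABS} M. Aguiar, N. Bergeron, and F. Sottile,
Combinatorial Hopf algebras and generalized Dehn--Sommerville relations,
\emph{Compos. Math.} \textbf{142} (2006), 1--30.

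\bibitem{BGL} A. Berenstein, J. Greenstein, and J.-R. Li,
Hecke and Artin monoids and their homomorphisms,
preprint (2024), arXiv:2405.18821.

\bibitem{BJS} S. C. Billey, W. Jockusch, and R. P. Stanley,
Some combinatorial properties of Schubert polynomials,
\emph{J. Algebraic Combin.} \textbf{2} (1993), 345--374.

\bibitem{BB} A. Bj\"orner and F. Brenti,
\emph{Combinatorics of Coxeter groups},
Graduate Texts in Mathematics 231, Springer, 2005.

\bibitem{FS} S. Fomin and R. P. Stanley,
Schubert polynomials and the nilCoxeter algebra,
\emph{Adv. Math.} \textbf{103} (1994), 196--207.

\bibitem{Lam} T. Lam,
Stanley symmetric functions and Peterson algebras,
lecture notes (2010), arXiv:1007.2871.

\bibitem{M1} E. Marberg,
Bialgebras for Stanley symmetric functions,
arXiv:1809.09857.

\bibitem{M2} E. Marberg,
Linear compactness and combinatorial bialgebras,
\emph{Electron. J. Combin.} \textbf{28} (2021), Paper 3.9.

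\bibitem{Reut} C. Reutenauer,
\emph{Free Lie algebras},
Oxford University Press, 1993.

\bibitem{Stan} R. P. Stanley,
On the number of reduced decompositions of elements of Coxeter groups,
\emph{European J. Combin.} \textbf{5} (1984), 359--372.

\bibitem{Tenner} B. E. Tenner,
Reduced decompositions and permutation patterns,
\emph{J. Algebraic Combin.} \textbf{24} (2006), 263--284.

\end{thebibliography}

\end{document}
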